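\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand\Set{\operatorname{\bf Set}}
\newcommand\CMet{\operatorname{\bf CMet}}
\newcommand\Imag{\operatorname{\bf Imag}}
\newcommand\LUlt{\operatorname{\bf LUlt}}
\newcommand\id{\operatorname{id}}
\newcommand\cm{\mathcal{M}}
\newcommand\cn{\mathcal{N}}
\newcommand\cd{\mathcal{D}}
\newcommand\N{\mathbb{N}}
\newcommand\var{\varepsilon}
\newcommand\uto{\rightsquigarrow}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{constr}[theorem]{Construction}
\numberwithin{equation}{section}

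\begin{document}

\title{Which Functors are Definable in Continuous Logic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Makkai and Lurie characterized the imaginary sorts of a coherent theory as the set-valued functors on its models that are compatible with ultraproducts. We prove the corresponding strong conceptual completeness theorem for continuous logic, in both its positive and its infinitary (geometric) form. The tool is a partial variant of Ad\'amek's subcongruences, in which reflexivity is traded for interpolation. On every class of metric structures, the left ultrafunctors into complete metric spaces are precisely the quotients of partial subcongruences defined by geometric formulas. If the class is closed under ultraproducts, the ultrafunctors are precisely the quotients of the finitary ones. Hence a positive continuous theory is determined up to bi-interpretability by its models, homomorphisms and ultraproducts.
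\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A construction on structures that is given by formulas is compatible with ultraproducts. Makkai \cite{M} proved the converse for coherent logic, a result known as \emph{strong conceptual completeness}: the ultrafunctors from the models of a theory to $\Set$ (the functors commuting coherently with ultraproducts) are its imaginary sorts. Lurie \cite{Lu} showed that the left ultrafunctors, whose comparison maps need not be invertible, form the classifying topos. This has recently been extended to geometric theories with enough models \cite{GMT,H2,S}. We state these theorems in Section \ref{sec2}.

For the metric structures of continuous logic \cite{BBHU}, such as Banach spaces, C*-algebras or complete quantitative algebras, set-valued functors are of little use. In typical cases all left ultrafunctors into $\Set$ are constant (Hamad \cite[Thm.~5.3]{H1}). The problem is therefore to describe syntactically the ultrafunctors and the left ultrafunctors into the category $\CMet$ of complete metric spaces. We solve it for arbitrary classes of metric structures.

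Classically, one covers a functor by partial maps defined on powers of the model, and recovers it from the kernel congruence of the cover. For metric spaces a congruence retains too little. Ad\'amek \cite{A} overcame this, when characterizing varieties of quantitative algebras, by means of \emph{subcongruences}: he records the $\var$-kernel pairs for all $\var\geq 0$, and proves that every family of relations with the right formal properties arises in this way. We follow this idea with one change. An ultrafunctor need not admit any exact partial parametrization (Example \ref{E:root}), so our parameters name small balls rather than points. The kernel of such a cover is not reflexive, but it has an interpolation property. We call it a \emph{partial subcongruence}. In Section \ref{sec3} we prove that partial subcongruences are effective in $\CMet$.

An \emph{imaginary} is a partial subcongruence defined by geometric formulas on a disjoint union of finite powers of the structure. Our main result (Theorem \ref{T:main}) has two parts.

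(1) On every class of metric structures, imaginaries and definable maps form a category equivalent to that of left ultrafunctors into $\CMet$. No axiomatizability, compactness or size condition is needed.

(2) If the class is closed under ultraproducts, then the ultrafunctors correspond to the finitary imaginaries.

It follows that ultrafunctors between classes of structures are the same thing as interpretations. As an application, two varieties of complete quantitative algebras that are equivalent as ordinary categories are bi-interpretable (Corollary \ref{C:var}).

\vspace{4mm}

\textbf{Related work}

For full first-order continuous logic, with elementary embeddings as morphisms, Albert and Hart \cite{AH} proved conceptual completeness, and Albert's thesis \cite{Al} contains a strong conceptual completeness theorem. That setting is a special case of (2), see Remark \ref{R:eq}, and we claim no priority for it. Hamad \cite{H1} described the left ultrafunctors from a compact Hausdorff space to metric structures as bundles; in our terms, the domain is then a class of structures without sorts. As far as we know, part (1), and part (2) for positive theories, are new. Chen \cite[Sect.~1.3]{C} asked for a good notion of syntactic category for infinitary continuous logic, especially for its positive existential fragment. Part (1) shows that imaginaries provide one. We do not treat the Borel reconstruction problem which motivated his request.

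Our argument has the two steps, definability and covering, of the proof by van Gool, Marqu\`es and Tarantino \cite{GMT}, which go back to Makkai. Lemma \ref{L:conv} is a form of Barr's description of topologies by ultrafilter convergence \cite{Ba}. In Section \ref{sec3} we also use Lawvere's view of Cauchy completion \cite{La}, Kat\v etov functions \cite{K} (which serve as approximate maps in \cite{BY}), and the splitting of symmetric idempotents in a calculus of relations \cite{FS}.

\section{Classical Coherent or Geometric Theories}\label{sec2}

This section states the set-valued theorems that serve as our pattern. None of the later proofs depends on it.

Consider a theory in classical geometric logic. An \emph{imaginary} consists of finite tuples of variables $x_k$ ($k\in K$) and geometric formulas $E_{kl}(x_k,x_l)$ that provably define a symmetric and transitive relation on $\coprod_k M^{x_k}$. Its value at a model $M$ is the set of equivalence classes. With provably functional relations as morphisms, imaginaries form the classifying topos. An imaginary is \emph{finitary} if $K$ is finite and the formulas are coherent. Ultrafunctors and left ultrafunctors are defined as in Definition \ref{D:ult} below, with sets in place of spaces.

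\begin{theorem}[\cite{M}, in the formulation of \cite{Lu}]
For a coherent theory, evaluation is an equivalence between finitary imaginaries and ultrafunctors from its models to $\Set$.
\end{theorem}

\begin{theorem}[\cite{Lu} for coherent theories, \cite{GMT,H2,S} in general]
For a geometric theory with enough models, evaluation is an equivalence between imaginaries and left ultrafunctors from its models to $\Set$.
\end{theorem}

\section{Partial Subcongruences and Covers}\label{sec3}

We introduce the metric counterparts of partial equivalence relations and partial surjections. No logic is involved yet.

\begin{assump}
A \emph{space} is a metric space in which the distance $\infty$ may occur. $\CMet$ is the category of complete spaces and nonexpanding maps. Finite products carry the maximum metric, and $\inf\emptyset=\infty$. We fix a universe, whose elements and subsets we call sets and classes, respectively.
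\end{assump}

\begin{nota}
A \emph{matrix} from a set $X$ to a set $Y$ is a function $\alpha\colon X\times Y\to[0,\infty]$. Its transpose is denoted by $\alpha^\circ$. The product
$$
(\alpha*\beta)(x,z)=\inf_{y}\big(\alpha(x,y)+\beta(y,z)\big)
$$
is associative and monotone. A map $f\colon Y\to Z$ into a space yields the matrix $f_*(y,z)=d(f(y),z)$.
\end{nota}

A subcongruence in the sense of \cite[Sect.~3]{A} is a family of relations $D_\var$ ($\var\geq0$) subject to reflexivity, symmetry, continuity in $\var$, and transitivity in the form $D_\var\circ D_{\var'}\subseteq D_{\var+\var'}$. On a set this amounts to a pseudometric $\delta$, where $D_\var=\{\delta\leq\var\}$. We weaken reflexivity:

\begin{defi}\label{D:psub}
A \emph{partial subcongruence} on a set $X$ is a matrix $\delta$ from $X$ to $X$ with $\delta=\delta^\circ=\delta*\delta$. Explicitly:

(a) Symmetry: $\delta(x,y)=\delta(y,x)$.

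(b) Transitivity: $\delta(x,z)\leq\delta(x,y)+\delta(y,z)$.

(c) Interpolation: if $\delta(x,z)<\var$, then $\delta(x,y)+\delta(y,z)<\var$ for some $y$.
\end{defi}

\begin{defi}\label{D:cover}
An \emph{approximate map} from a set $X$ to a space $Y$ is a matrix $\tau$ from $X$ to $Y$ such that
\begin{align}
\tau(x,y')&\leq\tau(x,y)+d(y,y'),\tag{A1}\\
d(y,y')&\leq\tau(x,y)+\tau(x,y').\tag{A2}
\end{align}
That is, $\tau*d=\tau$ and $d\leq\tau^\circ*\tau$. Its \emph{kernel} is the matrix $\ker\tau=\tau*\tau^\circ$. We call $\tau$ a \emph{cover} of $Y$ by $X$ if $\inf_x\tau(x,y)=0$ for every $y\in Y$.
\end{defi}

\begin{example}\label{E:balls}
(1) For a map $f\colon X\to Y$, the matrix $f_*$ is an approximate map. Its kernel $d(f(x),f(x'))$ encodes the kernel diagram of $f$ in the sense of \cite{A}. It is a cover iff $f$ has a dense image.

(2) Given subsets $W_x\subseteq Y$ of diameter at most $\var_x$, we have the approximate map $\tau(x,y)=\var_x+\inf_{c\in W_x}d(c,y)$.
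\end{example}

\begin{remark}\label{R:basic}
(1) Let $\tau$ be an approximate map with kernel $\kappa$. For all $y$ we have $\tau(x,z)\leq\tau(x,y)+d(y,z)\leq\tau(x,y)+\tau(x',y)+\tau(x',z)$. This gives the first of the following inequalities, and (A2) then gives the second:
\begin{equation}\label{e:ker}
\begin{aligned}
\tau(x,z)&\leq\kappa(x,x')+\tau(x',z),\\
d(z,z')&\leq\tau(x,z)+\kappa(x,x')+\tau(x',z').
\end{aligned}
\end{equation}

(2) A cover $\rho$ satisfies $\rho^\circ*\rho=d$, because $\rho(x,y)+\rho(x,y')\leq2\rho(x,y)+d(y,y')$. Hence its kernel is a partial subcongruence: we have $\rho*\rho^\circ*\rho*\rho^\circ=\rho*d*\rho^\circ=\rho*\rho^\circ$.

(3) Let $\rho$ be a cover of $Y$ by $X$, and $\tau$ an approximate map from $X$ to $Z$. From (A2) and $\rho^\circ*\rho=d$ we get the implication
\begin{equation}\label{e:uniq}
\tau(-,z)\leq\rho(-,y),\ \ \tau(-,z')\leq\rho(-,y')\quad\Rightarrow\quad d(z,z')\leq d(y,y').
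\end{equation}
\end{remark}

Covers have a universal property parallel to that of the colimit maps of subcongruences in \cite{A}:

\begin{prop}\label{P:univ}
Let $\rho$ be a cover of $Y$ by $X$, and let $\tau$ be an approximate map from $X$ to a complete space $Z$ with $\ker\tau\leq\ker\rho$. There is a unique map $f\colon Y\to Z$ with
$$
\tau(x,f(y))\leq\rho(x,y)\qquad(x\in X,\ y\in Y).
$$
It is nonexpanding, and $f_*=\rho^\circ*\tau$.
\end{prop}

\begin{proof}
Put $\kappa=\ker\tau$ and fix $y$. Then $\kappa(x,x')\leq\rho(x,y)+\rho(x',y)$. Choose $x_n$ with $\rho(x_n,y)\leq1/n$. Since $2\inf_z\tau(x_n,z)=\kappa(x_n,x_n)\leq 2/n$, there is $z_n$ with $\tau(x_n,z_n)\leq2/n$. By \eqref{e:ker} we have $d(z_n,z_m)\leq3/n+3/m$. Let $f(y)=\lim z_n$. Then $\tau(x_n,f(y))\leq5/n$, and \eqref{e:ker} yields
$$
\tau(x,f(y))\leq\kappa(x,x_n)+5/n\leq\rho(x,y)+6/n
$$
for every $n$. By \eqref{e:uniq} the map $f$ is unique and nonexpanding. Finally,
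$$
d(f(y),z)\leq\rho(x,y)+\tau(x,z)\leq2\rho(x,y)+d(f(y),z)
$$
by (A2) and (A1). Taking the infimum over $x$ we get $f_*=\rho^\circ*\tau$.
\end{proof}

\begin{corollary}\label{C:same}
If $\rho$ and $\rho'$ are covers of complete spaces $Y$ and $Y'$ with the same kernel, then the above map $f\colon Y\to Y'$ is an isomorphism with $\rho'(x,f(y))=\rho(x,y)$.
\end{corollary}

Indeed, for the map $g$ in the opposite direction we have $\rho(-,gf(y))\leq\rho'(-,f(y))\leq\rho(-,y)$. Thus $g\cdot f=\id$ by uniqueness, and symmetrically $f\cdot g=\id$.

\begin{constr}\label{C:quot}
Let $\delta$ be a partial subcongruence on $X$. Its \emph{quotient} $X/\delta$ is the set of all functions $q\colon X\to[0,\infty]$ such that
$$
q(x)\leq\delta(x,x')+q(x'),\qquad \delta(x,x')\leq q(x)+q(x'),\qquad \inf q=0 .
$$
We put $d(q,q')=\inf_x(q(x)+q'(x))$ and $\rho(x,q)=q(x)$.
\end{constr}

\begin{prop}\label{P:eff}
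Partial subcongruences are effective: $X/\delta$ is a complete space, and $\rho$ is a cover of it with kernel $\delta$.
\end{prop}

\begin{proof}
(1) From $q'(x)\leq\delta(x,x')+q'(x')\leq q(x)+q(x')+q'(x')$ we get
$$
q'(x)\leq q(x)+d(q,q').
$$
This is (A1). It also implies the triangle inequality, and that $d(q,q')=0$ only if $q=q'$. Symmetry, $d(q,q)=0$, (A2) and the covering condition hold by definition.

(2) Call a sequence $(x_n)$ in $X$ \emph{Cauchy} if $\delta(x_n,x_m)\to0$ for $n,m\to\infty$. By transitivity the limit $q(x)=\lim_n\delta(x,x_n)$ then exists in $[0,\infty]$, satisfies the first two conditions of the Construction, and fulfils $q(x_n)\to0$. Thus $q\in X/\delta$.

Given a Cauchy sequence $(q_n)$ in $X/\delta$, choose $x_n$ with $q_n(x_n)\leq1/n$. Then
$$
\delta(x_n,x_m)\leq q_n(x_n)+q_n(x_m)\leq1/n+1/m+d(q_n,q_m).
$$
So $(x_n)$ determines a point $q$, and $d(q,q_n)\leq q(x_n)+1/n\to0$. This proves completeness.

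(3) Let $\delta(x,z)<s<\infty$ and $r>0$. We claim that some $y$ satisfies
$$
\delta(x,y)+\delta(y,z)<s\quad\mbox{and}\quad\delta(y,y)<2r .
$$
Take $n>s/r$. Repeated interpolation gives $x=y_0,y_1,\dots,y_{n+2}=z$ with $\sum_j\delta(y_j,y_{j+1})<s$. For some $j\in\{1,\dots,n\}$ we have $\delta(y_j,y_{j+1})<r$. By symmetry and transitivity, $y=y_j$ is as required.

(4) The inequality $\ker\rho\geq\delta$ is part of the Construction. For the converse let $x,z,s,r,y$ be as in (3). Put $w_0=y$. Given $w_n$ with $\delta(w_n,w_n)<2r/2^n$, apply (3) to the pair $(w_n,w_n)$ to get $w_{n+1}$ with
$$
\delta(w_n,w_{n+1})<r/2^n\quad\mbox{and}\quad\delta(w_{n+1},w_{n+1})<2r/2^{n+1}.
$$
This Cauchy sequence determines a point $q$ with $q(y)\leq2r$. Therefore
$$
(\ker\rho)(x,z)\leq q(x)+q(z)\leq\delta(x,y)+\delta(z,y)+2q(y)<s+4r .
$$
Since $s>\delta(x,z)$ and $r>0$ were arbitrary, $\ker\rho\leq\delta$.
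\end{proof}

Maps between quotients can also be read off from the covering sets:

\begin{lemma}\label{L:map}
Let $\rho$, $\rho'$ be covers of complete spaces $Y$, $Y'$ with kernels $\delta$, $\delta'$. The assignment $f\mapsto\gamma=\rho*f_**\rho'^\circ$ is a bijection between nonexpanding maps $f\colon Y\to Y'$ and matrices $\gamma$ satisfying
\begin{equation}
\delta*\gamma*\delta'=\gamma,\qquad\gamma*\gamma^\circ\leq\delta,\qquad\delta'\leq\gamma^\circ*\gamma.\tag{MAP}
\end{equation}
It takes $\id_Y$ to $\delta$ and composites to products, and $f_*=\rho^\circ*\gamma*\rho'$.
\end{lemma}

\begin{proof}
Nonexpanding maps satisfy $d*f_*=f_*=f_**d$, as well as $f_**f_*^\circ\leq d$, $d\leq f_*^\circ*f_*$ and $(g\cdot f)_*=f_**g_*$. Together with Remark \ref{R:basic}(2), this proves everything except surjectivity.

Given $\gamma$ satisfying (MAP), put $\tau=\gamma*\rho'$. Then $\tau*d=\tau$ and $\tau^\circ*\tau\geq\rho'^\circ*\delta'*\rho'=d$, so $\tau$ is an approximate map. Its kernel is $\gamma*\delta'*\gamma^\circ=\gamma*\gamma^\circ\leq\delta$. Proposition \ref{P:univ} yields $f$ with $f_*=\rho^\circ*\gamma*\rho'$. Thus $\rho*f_**\rho'^\circ=\delta*\gamma*\delta'=\gamma$.
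\end{proof}

\begin{nota}\label{N:ultra}
(1) Let $\mu$ be an ultrafilter on a set $I$. The \emph{ultraproduct} $\prod_\mu Y_i$ of spaces consists of the families $y_i\in Y_i$ defined for almost all $i$, with the distance $\lim_\mu d(y_i,y_i')$, modulo distance $0$. We write $[y_i]$ for its points. Ultraproducts of complete spaces are complete \cite[Sect.~5]{BBHU}. For arbitrary functions $g_i\colon Y_i\to[0,\infty]$, choosing approximate minimizers shows that
\begin{equation}\label{e:inf}
\inf_{(y_i)}\,\lim\nolimits_\mu g_i(y_i)=\lim\nolimits_\mu\,\inf_{y\in Y_i}g_i(y).
\end{equation}

(2) If $\pi\colon J\to I$ takes an ultrafilter $\nu$ to $\mu$, we have the isometric \emph{reindexing} map $\pi^*\colon\prod_\mu Y_i\to\prod_\nu Y_{\pi(j)}$, $[y_i]\mapsto[y_{\pi(j)}]$.

(3) Given ultrafilters $\nu_i$ on $J_i$, the ultrafilter $\sum_\mu\nu_i$ on $\coprod_iJ_i$ consists of the sets $C$ with $C\cap J_i\in\nu_i$ for almost all $i$. We identify the ultraproduct along it with $\prod_\mu\prod_{\nu_i}Y_{ij}$. If all $\nu_i$ equal $\nu$, we write $\mu\otimes\nu$.

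(4) An ultrafilter on a directed preordered set is \emph{cofinal} if it contains all the sets $\{i;\ i\geq i_0\}$. Such ultrafilters always exist.
\end{nota}

\begin{lemma}\label{L:ultra}
Kernels commute with ultraproducts. Explicitly: let $\tau_i$ be approximate maps from $X_i$ to $Y_i$. Suppose that for every element $x$ of a set $X$ a family $x_i\in X_i$ is given (for almost all $i$). Then $\tau(x,[y_i])=\lim_\mu\tau_i(x_i,y_i)$ is an approximate map from $X$ to $\prod_\mu Y_i$, and
$$
(\ker\tau)(x,x')=\lim\nolimits_\mu(\ker\tau_i)(x_i,x_i').
$$
\end{lemma}

\begin{proof}
The inequalities (A1) and (A2) pass to the limit, and (A1) shows that $\tau$ is well defined. For the kernel use \eqref{e:inf}.
\end{proof}

\section{Imaginaries and Ultrafunctors}\label{sec4}

Here we define both sides of our equivalence, and prove that the syntactic side embeds fully into the semantic one.

\begin{assump}
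$\Sigma$ denotes a set of sorts together with a set of finitary relation symbols, each with a modulus of uniform continuity. A \emph{context} $x$ is a finite tuple of sorted variables. A \emph{structure} $M$ has a complete space for each sort, and for each symbol $R(x)$ a function $R^M\colon M^x\to[0,\infty]$ obeying the modulus. Here $[0,\infty]$ carries the metric $|e^{-r}-e^{-s}|$. \emph{Homomorphisms} $h\colon M\to N$ are the sort-wise nonexpanding maps with $R^N(h(a))\leq R^M(a)$. In an ultraproduct, $R([a_i])=\lim_\mu R(a_i)$. A uniformly continuous operation $f$ is represented by its graph $d(f(x),y)$.

From now on $\cm$ is an arbitrary class of structures.
\end{assump}

\begin{defi}
(1) A \emph{connective} is a continuous monotone function $[0,\infty]^n\to[0,\infty]$, $n\geq0$. \emph{Positive formulas} are built from the atomic ones, $d(x,y)$ and $R(x)$, by connectives and the quantifier $\inf_x$.

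(2) A \emph{geometric formula} is the infimum of a set of positive formulas in a common context. It is \emph{finitary} if it is a limit of positive formulas, uniformly over all tuples in all structures of $\cm$.
\end{defi}

There is only a set of geometric formulas. Up to equivalence they are closed under infima, quantifiers and connectives, since connectives preserve nonempty infima in each variable.

\begin{example}\label{E:theories}
(1) A \emph{geometric theory} is a set of inequalities between geometric formulas. We can take for $\cm$ the class of all its models, or any subclass.

(2) A \emph{positive theory} uses only positive formulas. Its models are closed under ultraproducts.

(3) Given a theory in the first-order continuous logic of \cite{BBHU}, add a relation symbol for each formula. As $1-\varphi$ is a formula whenever $\varphi$ is, the homomorphisms between models become the elementary embeddings.
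\end{example}

\begin{defi}\label{D:ult}
An \emph{ultramorphism} $h\colon M\uto(N_i)_\mu$ consists of an ultrafilter $\mu$ on a set $I$, structures $M$ and $N_i$ in $\cm$, and a homomorphism $h\colon M\to\prod_\mu N_i$. The ultraproduct need not lie in $\cm$. Homomorphisms are the ultramorphisms with a singleton $I$.

(1) A \emph{left ultrafunctor} $F$ assigns a complete space $FM$ to every $M\in\cm$, and a nonexpanding map $Fh\colon FM\to\prod_\mu FN_i$ to every ultramorphism, so that
$$
F\id=\id,\qquad F(\pi^*\cdot h)=\pi^*\cdot Fh,\qquad F\big({\textstyle\prod_\mu}g_i\cdot h\big)={\textstyle\prod_\mu}Fg_i\cdot Fh .
$$
In the last equation $g_i\colon N_i\uto(P_{ij})_{\nu_i}$, and the composite is an ultramorphism along $\sum_\mu\nu_i$. A \emph{morphism} $t\colon F\to G$ is a family of nonexpanding maps $t_M\colon FM\to GM$ with $Gh\cdot t_M=\prod_\mu t_{N_i}\cdot Fh$. The resulting category is denoted by $\LUlt(\cm)$.

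(2) Let $\cm$ be closed under ultraproducts. The identity map is an ultramorphism $\prod_\mu N_i\uto(N_i)_\mu$. Its image under $F$ is denoted by
$$
\sigma\colon F\big({\textstyle\prod_\mu}N_i\big)\to{\textstyle\prod_\mu}FN_i .
$$
We call $F$ an \emph{ultrafunctor} if all these maps are invertible in $\CMet$. Whenever we speak of ultrafunctors, $\cm$ is assumed to be closed under ultraproducts.
\end{defi}

\begin{remark}\label{R:ae}
(1) Part (1) is the notion used in \cite{GMT,S}, with $\CMet$ in place of $\Set$. For classes closed under ultraproducts it is the notion of \cite{Lu,H1}: a functor with comparison maps $\sigma$ acts on ultramorphisms by $h\mapsto\sigma\cdot F(h)$.

(2) Reindexing along the inclusion of a set of $\mu$ is invertible. So we can freely add or remove a negligible set of indices.

(3) Finite products of (left) ultrafunctors are formed pointwise. Each context $x$ yields the left ultrafunctor $U^xM=M^x$. It is an ultrafunctor if $\cm$ is closed under ultraproducts.
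\end{remark}

\begin{nota}
An \emph{element} of $F$ is a pair $p=(M,y)$ with $y\in FM$. Given elements $p_i=(N_i,y_i)$, we write $p\uto(p_i)_\mu$ if some ultramorphism $h\colon M\uto(N_i)_\mu$ satisfies $Fh(y)=[y_i]$. For an ultrafunctor we put
$$
{\textstyle\prod_\mu}p_i=\big({\textstyle\prod_\mu}N_i,\ \sigma^{-1}[y_i]\big).
$$
Thus $\prod_\mu p_i\uto(p_i)_\mu$.
\end{nota}

\begin{defi}
A \emph{predicate} on $F$ is a function $\varphi$ from the elements of $F$ to $[0,\infty]$. It is \emph{semicontinuous} if $p\uto(p_i)_\mu$ implies $\lim_\mu\varphi(p_i)\leq\varphi(p)$. A semicontinuous predicate on an ultrafunctor is \emph{continuous} if moreover $\varphi(\prod_\mu p_i)=\lim_\mu\varphi(p_i)$ for all families.
\end{defi}

\begin{lemma}\label{L:clos}
The metric of $F$ (as a predicate on $F\times F$) and the relations of $\Sigma$ are semicontinuous. Semicontinuous predicates are closed under connectives, precomposition with morphisms, infima of sets, and the quantifiers $\inf_{z\in GM}$ for left ultrafunctors $G$.

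For ultrafunctors the same holds for continuous predicates, with uniform limits in place of infima of sets.
\end{lemma}

\begin{proof}
Only the quantifier needs an argument. Let $\psi(y)=\inf_z\varphi(y,z)$ and $Fh(y)=[y_i]$. For every $z$, writing $Gh(z)=[z_i]$, we have
$$
\lim\nolimits_\mu\psi(y_i)\leq\lim\nolimits_\mu\varphi(y_i,z_i)\leq\varphi(y,z).
$$
In the continuous case use \eqref{e:inf} and the bijectivity of $\sigma$.
\end{proof}

In particular, geometric formulas are semicontinuous. If $\cm$ is closed under ultraproducts, then finitary formulas are continuous.

\begin{defi}
A \emph{cover} of a left ultrafunctor $F$ is a set-indexed family of semicontinuous predicates $\rho_k$ on $U^{x_k}\times F$ ($k\in K$) which, for every $M\in\cm$, form a cover $\rho$ of the space $FM$ by the set $\coprod_kM^{x_k}$.
\end{defi}

For example, the metric of a sort is a cover of that sort. A cover determines the action on ultramorphisms:

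\begin{lemma}\label{L:rec}
Let $\rho$ be a cover of $F$ and let $h\colon M\uto(N_i)_\mu$. For each $a\in\coprod_kM^{x_k}$ fix one family with $h(a)=[a_i]$. If $y\in FM$ and $y_i\in FN_i$ satisfy
\begin{equation}\label{e:rec}
\lim\nolimits_\mu\rho(a_i,y_i)\leq\rho(a,y)
\end{equation}
for all $a$, then $Fh(y)=[y_i]$.
\end{lemma}

\begin{proof}
By semicontinuity, a family representing $Fh(y)$ satisfies \eqref{e:rec} too. Apply \eqref{e:uniq} to the approximate map of Lemma \ref{L:ultra}.
\end{proof}

Given left ultrafunctors $F_1,\dots,F_n$ with covers $\rho^1,\dots,\rho^n$, a \emph{formula on} $F_1\times\dots\times F_n$ has free variables $y_j$ ranging over $F_j$, and may use the additional atomic formulas $\rho^j_k(x,y_j)$. If the $F_j$ are sorts, covered by their metrics, these are the ordinary formulas.

\begin{prop}\label{P:def}
Let $F$ be a finite product of left ultrafunctors with covers.

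{\rm(1)} Every semicontinuous predicate $\varphi$ on $F$ is given by a geometric formula on $F$.

{\rm(2)} If the factors are ultrafunctors, and the covers and $\varphi$ are continuous, then that formula is finitary.
\end{prop}

\begin{proof}
(1) Let $\Psi$ be the set of all positive formulas $\psi$ on $F$ with $\psi\geq\varphi$. We prove $\varphi=\inf\Psi$. Given $p=(M,b)$ and $\varphi(p)<r<\infty$, we need to find $\psi\in\Psi$ with $\psi(p)=r$.

Take a variable $z_m$ for every point $m$ of $M$. For an atomic formula $\alpha(z,y)$ let $\alpha^p$ be its value at $z_m=m$ and $y=b$. Consider the triples $i=(S,D,\eta)$, where $S$ is a finite set of points of $M$, $D$ is a finite set of atomic formulas in $y$ and $z_m$ ($m\in S$) with $\alpha^p<\infty$, and $\eta>0$. They form a directed set $I$, where going up means enlarging $S$ and $D$ and decreasing $\eta$. The positive formula
$$
\theta_i(y)=\inf_{(z_m)_{m\in S}}\max\big(\{0\}\cup\{\alpha(z,y)-\alpha^p;\ \alpha\in D\}\big)
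$$
vanishes at $p$. We claim that for some $i=(S,D,\eta)$, all elements $q$ with $\theta_i(q)<\eta$ satisfy $\varphi(q)<r$.

Otherwise choose for each $i$ an element $q_i=(N_i,b_i)$ with $\varphi(q_i)\geq r$ and a map $f_i\colon S\to N_i$ witnessing $\theta_i(q_i)<\eta$. Let $\mu$ be cofinal on $I$. Then
$$
\lim\nolimits_\mu\alpha(f_i,b_i)\leq\alpha^p\qquad\mbox{for all atomic }\alpha .
$$
For the atomic formulas of $\Sigma$ this says that $h(m)=[f_i(m)]$ is a homomorphism. For the remaining ones it says, by Lemma \ref{L:rec} applied to each factor, that $Fh(b)=[b_i]$. Hence $r\leq\lim_\mu\varphi(q_i)\leq\varphi(p)$, a contradiction.

For $i$ as claimed, take a unary connective $u$ with $u(0)=r$ and $u(\eta)=\infty$. Then $\psi=u(\theta_i)$ lies in $\Psi$, and $\psi(p)=r$.

(2) The set $\Psi$ is closed under finite minima, so it is directed under the reversed order. Let $\mu$ be cofinal on it. If $\varphi$ is not a uniform limit of members of $\Psi$, there are $\eta>0$ and elements $p_\psi$ at which $e^{-\varphi}-e^{-\psi}\geq\eta$. For a fixed $\psi_0\in\Psi$ we then have $e^{-\varphi}-e^{-\psi_0}\geq\eta$ at almost all $p_\psi$. By continuity this also holds at $\prod_\mu p_\psi$. As $\psi_0$ was arbitrary, this contradicts $\varphi=\inf\Psi$.
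\end{proof}

\begin{defi}\label{D:imag}
(1) An \emph{imaginary} $A$ consists of contexts $x_k$, indexed by a set $K$, and geometric formulas $\delta_{kl}(x_k,x_l')$ which define, for every $M\in\cm$, a partial subcongruence $\delta$ on $\coprod_kM^{x_k}$. Its quotient is denoted by $AM$, and the components of the cover of Construction \ref{C:quot} by $\rho_k$.

(2) $A$ is \emph{finitary} if all $\delta_{kl}$ are finitary and interpolation is uniform: for every $\var>0$ there is a finite $K_\var\subseteq K$ such that, for all $M\in\cm$ and all $a,b\in\coprod_kM^{x_k}$,
$$
\inf\big\{\delta(a,c)+\delta(c,b);\ k\in K_\var,\ c\in M^{x_k}\big\}\leq\delta(a,b)+\var .
$$

(3) A \emph{definable map} between imaginaries is a matrix of geometric formulas $\gamma_{kl}$ satisfying (MAP) in every $M\in\cm$. Two such matrices are identified if they agree on $\cm$. With the product $*$ as composition we obtain a category $\Imag(\cm)$.
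\end{defi}

Observe that the conditions in (1) and (3) are inequalities between geometric formulas.

\begin{remark}\label{R:fin}
Interpolation is uniform iff for every $\var>0$ there is a finite $K_\var\subseteq K$ with
\begin{equation}
\inf\big\{\rho(c,y);\ k\in K_\var,\ c\in M^{x_k}\big\}\leq\var\qquad(M\in\cm,\ y\in AM).\tag{FIN}
\end{equation}
Indeed, suppose that it is uniform. Given $y$ and $\eta>0$, choose $a$ with $\rho(a,y)<\eta$. Then $\delta(a,a)<2\eta$, so some $c$ as above has $2\delta(a,c)<2\eta+\var$. By \eqref{e:ker} we get $\rho(c,y)<2\eta+\var/2$. For the converse use
$\delta(a,c)+\delta(c,b)\leq\rho(a,y)+\rho(b,y)+2\rho(c,y)$.
\end{remark}

\begin{prop}\label{P:imag}
{\rm(1)} Every imaginary $A$ has a unique structure of a left ultrafunctor for which all $\rho_k$ are semicontinuous.

{\rm(2)} If $A$ is finitary and $\cm$ is closed under ultraproducts, then $A$ is an ultrafunctor and all $\rho_k$ are continuous.
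\end{prop}

\begin{proof}
(1) Let $h\colon M\uto(N_i)_\mu$. Let $X$ be the set of all pairs $x=(a,(a_i))$ with $a\in\coprod_kM^{x_k}$ and $h(a)=[a_i]$. Then $\tilde\rho(x,y)=\rho(a,y)$ is a cover of $AM$ by $X$. Lemma \ref{L:ultra} gives the approximate map $\tau(x,[y_i])=\lim_\mu\rho(a_i,y_i)$ into $\prod_\mu AN_i$. By effectivity and by the semicontinuity of $\delta$,
\begin{equation}\label{e:com}
(\ker\tau)(x,x')=\lim\nolimits_\mu\delta(a_i,a_i')\leq\delta(a,a')=(\ker\tilde\rho)(x,x').
\end{equation}
Proposition \ref{P:univ} thus yields a unique map $Ah$ such that $Ah(y)=[y_i]$ implies \eqref{e:rec} for all $(a,(a_i))\in X$, and this map is nonexpanding.

By \eqref{e:uniq}, the point $Ah(y)$ is already determined by the inequalities \eqref{e:rec} for one representative of each $h(a)$. The right-hand sides of the three equations in Definition \ref{D:ult} satisfy these inequalities for the representatives $a$, $(a_{\pi(j)})$ and $(a_{ij})$, respectively, where $g_i(a_i)=[a_{ij}]$. For instance, if $Ag_i(y_i)=[y_{ij}]$, then
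$$
\lim\nolimits_\mu\lim\nolimits_{\nu_i}\rho(a_{ij},y_{ij})\leq\lim\nolimits_\mu\rho(a_i,y_i)\leq\rho(a,y).
$$
So the three equations hold.

(2) Take $M=\prod_\mu N_i$ and $h=\id$. The $\delta_{kl}$ are continuous, so \eqref{e:com} is an equality. Moreover, $\tau$ is a cover. Indeed, given $[y_i]$, (FIN) provides $c_i$ with $\rho(c_i,y_i)<2\var$, and since $K_\var$ is finite, almost all $c_i$ belong to the same index $k$. By Corollary \ref{C:same} the map $\sigma=Ah$ is invertible and \eqref{e:rec} is an equality.
\end{proof}

\begin{prop}\label{P:ff}
Evaluation is a full and faithful functor
$$
\Imag(\cm)\to\LUlt(\cm).
$$
Every left ultrafunctor with a cover is isomorphic to an imaginary, by an isomorphism preserving the covers.
\end{prop}

\begin{proof}
(1) By Lemma \ref{L:map}, a definable map $\gamma$ from $A$ to $B$ yields nonexpanding maps $t_M\colon AM\to BM$, functorially, and they determine $\gamma$. The predicate $d(t(y),z)=(\rho^\circ*\gamma*\rho')(y,z)$ on $A\times B$ is semicontinuous by Lemma \ref{L:clos}, and it vanishes at $(y,t(y))$. Thus $Ah(y)=[y_i]$ and $Bh(t(y))=[z_i]$ imply $\lim_\mu d(t(y_i),z_i)=0$. This means that $t$ is a morphism.

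(2) For a morphism $t\colon A\to B$, the components of $\rho*t_**\rho'^\circ$ are semicontinuous by Lemma \ref{L:clos}. By Proposition \ref{P:def} they form a definable map, and it yields $t$.

(3) Let $\rho$ be a cover of $F$. The components of $\ker\rho$ are semicontinuous, hence geometric. By Remark \ref{R:basic}(2) they form an imaginary $A$. Corollary \ref{C:same} gives isomorphisms $AM\to FM$ preserving the covers. They form a morphism by the uniqueness in Proposition \ref{P:imag}(1).
\end{proof}

\section{Covers of Ultrafunctors}\label{sec5}

It remains to construct covers. We first show that every element of a left ultrafunctor is determined, up to a prescribed error, by finitely many points of the structure. For ultrafunctors we then improve the resulting cover to a continuous one.

\begin{defi}
A class $W$ of elements of a left ultrafunctor is \emph{open} if $p\in W$ and $p\uto(p_i)_\mu$ imply that almost all $p_i$ lie in $W$. A family $(p_i)$ \emph{converges} to $p$ along $\mu$ if every open class containing $p$ contains almost all $p_i$.
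\end{defi}

\begin{remark}\label{R:open}
(1) Open classes are closed under unions, finite intersections and preimages under morphisms. A predicate $\varphi$ is semicontinuous iff all the classes $\{\varphi<r\}$ are open. A class is open iff the predicate equal to $0$ on it and to $\infty$ elsewhere is semicontinuous.

(2) By Proposition \ref{P:def}, the open classes of a finite product of left ultrafunctors with covers can be indexed by a set.
\end{remark}

\begin{lemma}\label{L:conv}
If $(p_i)_{i\in I}$ converges to $p$ along $\mu$, then there is an ultrafilter $\kappa$ on a set $T$ with $p\uto(p_i)_{\kappa\otimes\mu}$. Here the family is indexed by the pairs $(s,i)\in T\times I$.
\end{lemma}

\begin{proof}
(1) For $B\in\mu$ let $\bar B$ be the class of all elements $q$ such that $q\uto(p_{\pi(j)})_\nu$ for some map $\pi\colon J\to B$ and some ultrafilter $\nu$ on $J$. It contains $p_i$ for all $i\in B$. Its complement is open, because ultramorphisms compose. Since $(p_i)$ converges to $p$, we conclude $p\in\bar B$. Choose witnesses $\pi_B\colon J_B\to B$ and $\nu_B$.

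(2) Let $\lambda$ be a cofinal ultrafilter on the set $\mu$, ordered by reverse inclusion. Reindexing the identity gives $p\uto(p)_\lambda$. Composing with the witnesses from (1), we obtain
$$
p\uto(p_{\pi(j)})_\nu,\qquad\mbox{where }J={\textstyle\coprod_B}J_B,\quad\nu={\textstyle\sum_\lambda}\nu_B,\quad\pi=[\pi_B].
$$
The map $\pi\colon J\to I$ takes $\nu$ to $\mu$, since $\pi^{-1}B$ contains $J_{B'}$ for all $B'\subseteq B$ in $\mu$. By adding a negligible copy of $I$ to $J$, we can assume that $\pi$ is surjective.

(3) Let $T$ be the set of all sections $s\colon I\to J$ of $\pi$. For $C\in\nu$ put $T_C=\{s;\ s^{-1}C\in\mu\}$. This set is nonempty because $\pi[C]\in\mu$, and $T_C\cap T_{C'}=T_{C\cap C'}$. Let $\kappa$ be an ultrafilter containing all $T_C$. The map $(s,i)\mapsto s(i)$ takes $\kappa\otimes\mu$ to $\nu$. Reindexing along it proves the lemma.
\end{proof}

We consider a finite set $S$ of points of $M$ as a context. Its inclusion is then a point $\iota_S$ of $U^SM$.

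\begin{prop}\label{P:supp}
Let $\cm$ be a set, $(M,b)$ an element of a left ultrafunctor $F$, and $\var>0$. There are a finite set $S$ of points of $M$ and an open set $W$ of elements of $U^S\times F$, containing $(M,\iota_S,b)$, such that
$$
(N,f,c),\ (N,f,c')\in W\quad\mbox{implies}\quad d(c,c')\leq\var .
$$
\end{prop}

\begin{proof}
Let $I$ be the set of all pairs $(S,W)$ with $W$ an open set containing $(M,\iota_S,b)$. Put $(S,W)\leq(S',W')$ if $S\subseteq S'$ and restriction to $S$ maps $W'$ into $W$. This preorder is directed by Remark \ref{R:open}(1). Let $\mu$ be cofinal on it.

Suppose that the statement fails. For each $i=(S,W)$ choose $(N_i,f_i,c_i)$ and $(N_i,f_i,c_i')$ in $W$ with $d(c_i,c_i')>\var$. Define
$$
h\colon M\to{\textstyle\prod_\mu}N_i,\qquad h(m)=[f_i(m)] .
$$
We prove that $h$ is a homomorphism with $Fh(b)=[c_i]$. By symmetry also $Fh(b)=[c_i']$, which contradicts $d([c_i],[c_i'])\geq\var$.

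(1) For every finite $S$, the elements $(N_i,f_i|S,c_i)$ are defined for almost all $i$, and they converge to $(M,\iota_S,b)$. Lemma \ref{L:conv} gives a map $\pi_S\colon J_S\to I$ taking an ultrafilter $\nu_S$ to $\mu$, and an ultramorphism $g_S\colon M\uto(N_{\pi_S(j)})_{\nu_S}$, with
$$
g_S(m)=\pi_S^*(h(m))\quad(m\in S)\qquad\mbox{and}\qquad Fg_S(b)=\pi_S^*[c_i].
$$
Now $\pi_S^*$ preserves distances and the values of relations, and $S$ is arbitrary. Hence $h$ is a homomorphism.

(2) Let $\lambda$ be cofinal on the set of all $S$, and let $\Delta\colon M\uto(M)_\lambda$ be the reindexed identity. The ultramorphisms
$$
{\textstyle\prod_\lambda}g_S\cdot\Delta\qquad\mbox{and}\qquad{\textstyle\prod_\lambda}(\pi_S^*\cdot h)\cdot\Delta
$$
have the same ultrafilter and the same family of structures. They are equal, since every point $m$ lies in almost all $S$. Applying $F$ and evaluating at $b$ we get
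$$
0=\lim\nolimits_\lambda d\big(Fg_S(b),\pi_S^*Fh(b)\big)=d\big([c_i],Fh(b)\big).\qedhere
$$
\end{proof}

\begin{corollary}\label{C:cover}
If $\cm$ is a set, then every left ultrafunctor has a cover.
\end{corollary}

Indeed, for every triple $k=(M,b,n)$ take $S$ and $W$ as above for $\var=1/n$. Put $x_k=S$ and, for $N\in\cm$,
$$
\rho_k(f,y)=1/n+\inf\{d(c,y);\ (N,f,c)\in W\}.
$$
These predicates are semicontinuous by Remark \ref{R:open}(1) and Lemma \ref{L:clos}. They form an approximate map by Example \ref{E:balls}(2). It is a cover because $\rho_k(\iota_S,b)=1/n$.

\vspace{2mm}

Next we need a Urysohn lemma for ultrafunctors. Its last two steps are the interpolation argument familiar from continuous lattices.

\begin{lemma}\label{L:ury}
Let $G$ be a finite product of ultrafunctors with covers, and let $W$ be an open class of its elements. For every $p\in W$ there is a continuous predicate $\varphi$ on $G$ with $\varphi(p)=0$ and $\varphi=\infty$ outside $W$.
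\end{lemma}

\begin{proof}
By Remark \ref{R:open}(2), collections of open classes can serve as index sets. For open classes write $V\ll V'$ if $\prod_\mu q_i\in V'$ whenever almost all $q_i$ lie in $V$. This implies $V\subseteq V'$. Moreover, $V_1\ll V_1'$ and $V_2\ll V_2'$ imply $V_1\cup V_2\ll V_1'\cup V_2'$. In (1) and (2) the open class $W$ is arbitrary.

(1) Every $p\in W$ lies in some $V\ll W$. Otherwise, for each open $V$ containing $p$, choose a family $(p_{Vj})$ lying in $V$ for $\nu_V$-almost all $j$ such that
$$
q_V={\textstyle\prod_{\nu_V}}p_{Vj}\notin W .
$$
Let $\mu$ be cofinal on these classes $V$, ordered by reverse inclusion. Then $(p_{Vj})$ converges to $p$ along $\sum_\mu\nu_V$. Lemma \ref{L:conv} gives an ultramorphism $h$ witnessing $p\uto(p_{Vj})$ along
$$
\kappa\otimes{\textstyle\sum_\mu}\nu_V={\textstyle\sum_{\kappa\otimes\mu}}\nu_V .
$$
Let $N_{Vj}$ be the structure of $p_{Vj}$. The homomorphism $h$ can also be read as an ultramorphism $h'$, along $\kappa\otimes\mu$, to the family of the structures $\prod_{\nu_V}N_{Vj}$. Since $G$ preserves composition, $Gh=\prod_{\kappa\otimes\mu}\sigma\cdot Gh'$. The maps $\sigma$ are invertible, so $h'$ witnesses $p\uto(q_V)_{\kappa\otimes\mu}$. As $W$ is open, some $q_V$ lies in $W$, a contradiction.

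(2) If $V\ll W$, then $V\ll V'\ll W$ for some $V'$. Let $\cd$ consist of all open $D$ with $D\ll V'\ll W$ for some $V'$. It is closed under finite unions, and by (1), applied twice, its union is $W$. It suffices to show that $V\subseteq D$ for some $D\in\cd$. Otherwise choose $q_D\in V\setminus D$, and a cofinal ultrafilter $\mu$ on $\cd$. Then $\prod_\mu q_D$ lies in $W$, hence in some $D_0\in\cd$. Since $D_0$ is open, $q_D\in D_0\subseteq D$ for almost all $D$, a contradiction.

(3) By (1) and (2) there are open classes $V_r$, for dyadic $r\in[0,1]$, with $p\in V_0$, $V_1=W$ and $V_r\ll V_s$ for $r<s$. Put
$$
\psi(q)=\inf\big(\{r;\ q\in V_r\}\cup\{1\}\big).
$$
For $s\leq1$ the class $\{\psi<s\}=\bigcup_{r<s}V_r$ is open, so $\psi$ is semicontinuous. If $\lim_\mu\psi(q_i)<r<s\leq1$ with $r,s$ dyadic, then almost all $q_i$ lie in $V_r$, thus $\psi(\prod_\mu q_i)\leq s$. So $\psi$ is continuous. Put $\varphi=\psi/(1-\psi)$.
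\end{proof}

\begin{prop}\label{P:cont}
An ultrafunctor $F$ with a cover has a countable cover that consists of continuous predicates and satisfies {\rm(FIN)}.
\end{prop}

\begin{proof}
Let $\rho$ be the given cover, and fix $n\geq1$. For an element $p=(M,b)$ of $F$ choose $k$ and $a$ with $\rho_k(a,b)<1/(2n)$. Lemma \ref{L:ury} gives a continuous predicate $\varphi$ on $U^{x_k}\times F$ that vanishes at $(a,b)$ and is $\infty$ wherever $\rho_k\geq1/(2n)$. By (A2), finiteness of both $\varphi(x,c)$ and $\varphi(x,c')$ implies $d(c,c')\leq1/n$. Therefore
$$
\tau_{p,n}(x,y)=1/n+\inf_c\big(\varphi(x,c)+d(c,y)\big)
$$
is an approximate map in every structure of $\cm$. It is continuous by Lemma \ref{L:clos}. The open class
$$
V_p=\big\{(N,y);\ \inf\nolimits_x\tau_{p,n}(x,y)<2/n\big\}
$$
contains $p$.

Finitely many of the classes $V_p$ contain all elements of $F$. Otherwise, choose for each finite collection $i$ of them an element $q_i$ outside its union. These collections can be indexed by a directed set (Remark \ref{R:open}(2)); let $\mu$ be cofinal on it. The element $q=\prod_\mu q_i$ lies in the open class $V_q$, hence so do almost all $q_i$. But almost all $i$ contain $V_q$, a contradiction.

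For each $n$ keep the finitely many corresponding predicates $\tau_{p,n}$. Together they form the desired cover.
\end{proof}

\section{Strong Conceptual Completeness}\label{sec6}

We can now prove the main result. Recall that $\cm$ is any class of metric structures.

\begin{theorem}\label{T:main}
{\rm(1)} Evaluation is an equivalence of categories
$$
\Imag(\cm)\simeq\LUlt(\cm).
$$

{\rm(2)} If $\cm$ is closed under ultraproducts, it restricts to an equivalence between finitary imaginaries and ultrafunctors. Moreover, every definable map between finitary imaginaries consists of finitary formulas.
\end{theorem}

\begin{proof}
(1) By Proposition \ref{P:ff} we only need to show that every left ultrafunctor $F$ is isomorphic to an imaginary. If $\cm$ is a set, this follows from that proposition and Corollary \ref{C:cover}.

In general, choose for each inequality between geometric formulas that fails in $\cm$ a structure of $\cm$ in which it fails. These structures form a set $\cm_0$. Every set $\cn$ with $\cm_0\subseteq\cn\subseteq\cm$ satisfies the same inequalities as $\cm$, therefore
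$$
\Imag(\cm_0)=\Imag(\cn)=\Imag(\cm).
$$
Fix an imaginary $A$ and an isomorphism $t\colon A\to F$ over $\cm_0$. Over $\cn$ we have an isomorphism $s\colon B\to F$ for some imaginary $B$. By Proposition \ref{P:ff}, applied to $\cm_0$ and to $\cn$, the isomorphism $s^{-1}\cdot t\colon A\to B$ over $\cm_0$ has exactly one extension to a morphism over $\cn$, and this extension is invertible. The same is thus true of $t$. By uniqueness, the extensions of $t$ for the various sets $\cn$ are compatible. Every ultramorphism involves only a set of structures, so their union is an isomorphism $A\to F$ over $\cm$.

(2) Finitary imaginaries are ultrafunctors by Proposition \ref{P:imag}(2). Conversely, an ultrafunctor $F$ has a cover by (1). By Proposition \ref{P:cont} it has a continuous cover $\rho$ satisfying (FIN). The components of $\ker\rho$ are continuous by Lemma \ref{L:clos}, hence finitary by Proposition \ref{P:def}(2). So the imaginary $\ker\rho$ is finitary (Remark \ref{R:fin}), and it is isomorphic to $F$ by Proposition \ref{P:ff}.

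Finally, for a morphism $t$ between finitary imaginaries, the components of $\rho*t_**\rho'^\circ$ are continuous by Proposition \ref{P:imag}(2) and Lemma \ref{L:clos}. Hence they are finitary.
\end{proof}

Let $\cm'$ be a class of structures of another signature $\Sigma'$. From now on all classes are closed under isomorphism. (Left) ultrafunctors $\cm\to\cm'$ and their morphisms are defined as in Definition \ref{D:ult}, with structures of $\cm'$ and homomorphisms in place of spaces and nonexpanding maps.

\begin{defi}
An \emph{interpretation} of $\cm'$ in $\cm$ consists of an imaginary for each sort of $\Sigma'$ and, for each relation symbol, a geometric formula on the corresponding product of imaginaries, such that every $M\in\cm$ yields a structure of $\cm'$. It is \emph{finitary} if all these imaginaries and formulas are.

Two classes closed under ultraproducts are \emph{bi-interpretable} if there are finitary interpretations in both directions whose composites are isomorphic to the identities by definable maps.
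\end{defi}

\begin{corollary}\label{C:int}
{\rm(1)} Up to isomorphism, the left ultrafunctors $\cm\to\cm'$ are precisely the interpretations. If both classes are closed under ultraproducts, the ultrafunctors are precisely the finitary interpretations.

{\rm(2)} Two classes closed under ultraproducts are bi-interpretable iff some ultrafunctor between them is an equivalence of their categories of homomorphisms.
\end{corollary}

\begin{proof}
(1) A left ultrafunctor into $\Sigma'$-structures amounts to a left ultrafunctor for each sort and a semicontinuous predicate, obeying the modulus, for each relation symbol. It is an ultrafunctor iff these are ultrafunctors and continuous predicates. Apply Theorem \ref{T:main}, Lemma \ref{L:clos} and Propositions \ref{P:def} and \ref{P:imag}.

(2) Necessity follows from (1). Conversely, let an ultrafunctor $F$ be an equivalence. Since the maps $\sigma$ are invertible, $h\mapsto Fh$ is a bijection between the ultramorphisms $M\uto(N_i)_\mu$ and $FM\uto(FN_i)_\mu$. Choose structures $GP$ and isomorphisms $e_P\colon FGP\to P$ for $P\in\cm'$. For $h\colon P\uto(P_i)_\mu$ define $Gh$ by
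$$
F(Gh)={\textstyle\prod_\mu}e_{P_i}^{-1}\cdot h\cdot e_P .
$$
The equations of Definition \ref{D:ult} hold for $G$, since they hold after applying $F$. As $F$ reflects isomorphisms, $G$ is an ultrafunctor. By construction $e$ is an isomorphism of ultrafunctors $FG\to\id$, and the preimages of the $e_{FM}$ under $F$ form an isomorphism $GF\to\id$. By (1), both $F$ and $G$ are finitary interpretations. By Theorem \ref{T:main} the two isomorphisms are definable.
\end{proof}

For algebraic classes, ultraproducts disappear from the statement altogether:

\begin{corollary}\label{C:var}
Let $\cm$ and $\cm'$ be closed under products and directed colimits of structures. Every functor $\cm\to\cm'$ preserving products and directed colimits is isomorphic to a finitary interpretation. In particular, two varieties of complete quantitative algebras are bi-interpretable iff they are equivalent as ordinary categories.
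\end{corollary}

Indeed, since $\lim_\mu=\inf_{B\in\mu}\sup_{i\in B}$, the ultraproduct $\prod_\mu M_i$ is the directed colimit of the products $\prod_{i\in B}M_i$ for $B\in\mu$. The maps of Notation \ref{N:ultra}(2) and (3) are induced by product projections and colimit injections. So every such functor, and in particular every equivalence, is an ultrafunctor (cf.\ \cite[Sect.~1.3 and 1.4]{Lu}). Varieties of complete quantitative algebras are closed under products and directed colimits \cite[Sect.~3]{A2}.

\begin{remark}\label{R:eq}
For a first-order theory (Example \ref{E:theories}(3)), every finitary imaginary $A$ with nonempty values of diameter at most $1$ is an imaginary sort of the usual kind \cite{AH}. That is, it is a definable subset of the quotient of a countable product by a definable pseudometric.

To see this, note that every elementary embedding $M\to N$ can be followed by one into an ultrapower of $M$ so that the composite is the diagonal. Hence elementary embeddings preserve the values of continuous predicates. So these predicates, truncated at $1$, are also closed under $1-\varphi$, and thus under all continuous connectives and under $\sup$.

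By (FIN) there are finite unions $X_n$ of the sets $M^{x_k}$ such that every $y\in AM$ has some $c\in X_n$ with $\rho(c,y)\leq2^{-n}$. For $s=(c_n)$ in $P=\prod_nX_n$ put
$$
\tau(s,y)=\min\Big\{1,\ \inf_m\Big(2^{1-m}+\max_{n\leq m}\max\{0,\rho(c_n,y)-2^{-n}\}\Big)\Big\}.
$$
Restricting the infimum to $m\leq m_0$ gives a continuous predicate within $2^{1-m_0}$ of $\tau$. By Proposition \ref{P:def}(2), both $\inf_y\tau(s,y)$ and the pseudometric $e(s,s')=\sup_y|\tau(s,y)-\tau(s',y)|$ are therefore definable. Further, $\tau$ satisfies (A1), and it satisfies (A2): use $c_m$ for the smaller of the two indices $m$. Every $y$ has some $s$ with $\tau(s,y)=0$, that is, $\tau(s,-)=d(y,-)$. Thus $AM$ embeds isometrically into $P/e$, and the distance from $s$ to $AM$ is $\inf_y\tau(s,y)$.
\end{remark}

We conclude by showing that reflexivity had to be given up.

\begin{example}\label{E:root}
There is an ultrafunctor that is not isomorphic to any imaginary in which $\delta(a,a)$ takes only the values $0$ and $\infty$. In other words, subcongruences on geometrically definable subsets of $\coprod_kM^{x_k}$ do not suffice.

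Let $X=\mathbb{T}^{\N}$ be the countable power of the circle group, with a compatible metric. Take the signature with no sorts and with a nullary symbol $R_u$ for every continuous $u\colon X\to[0,\infty]$. Let $\cm$ consist of the structures $M_x$ ($x\in X$) in which $R_u$ has the value $u(x)$. Then $\prod_\mu M_{x_i}=M_{\lim_\mu x_i}$, and an ultramorphism $M_x\uto(M_{x_i})_\mu$ exists iff $x=\lim_\mu x_i$. Put
$$
FM_x=\{y\in X;\ y^2=x\}.
$$
The map $[y_i]\mapsto\lim_\mu y_i$ from $\prod_\mu FM_{x_i}$ to $FM_x$ is isometric. It is surjective because squaring is an open map of $X$. The inverses of these maps make $F$ an ultrafunctor.

Suppose that $F$ is an imaginary as above, with the cover $\rho$. All contexts are empty, so each $\delta_{kk}$ is a function on $X$. Since the spaces $FM_x$ are nonempty, for some $k$ the open set $V=\{\delta_{kk}<\infty\}=\{\delta_{kk}=0\}$ is nonempty. For $x\in V$ the function $\delta(-,k)$ is a point $s(x)$ of $FM_x$ with $\rho_k(s(x))=0$.

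Let $x_i$ converge to $x$ in $V$, and choose $y_i\in FM_{x_i}$ converging to $s(x)$. By (A2) and semicontinuity,
$$
\lim\nolimits_\mu d(y_i,s(x_i))\leq\lim\nolimits_\mu\rho_k(y_i)\leq\rho_k(s(x))=0 .
$$
So $s$ is a continuous square root on $V$. However, $V$ contains a whole circle on which just one coordinate varies. That coordinate of $s$ is a continuous square root on $\mathbb{T}$, which does not exist.
\end{example}

\end{document}
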